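\documentclass[letterpaper,leqno,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Uw}{\mathcal{U}_{\rm w}}
\newcommand{\Us}{\mathcal{U}_{\rm s}}
\newcommand{\Ui}{\mathcal{U}_{\infty}}
\newcommand{\Dw}{\mathcal{D}_{\rm w}}
\newcommand{\Ds}{\mathcal{D}_{\rm s}}
\newcommand{\Di}{\mathcal{D}_{\infty}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hi}{\hat{\imath}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
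\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{A Necessary and Sufficient Condition for a Global Attractor\\ in an Electroencephalographic Mean Field Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when the mean field model of the electroencephalogram of Liley \emph{et al.} has a compact global attractor. Shirani, Haddad, and de la Llave showed that it has none if an equilibrium satisfies four assumptions. Here, for all parameter values and all bounded nonnegative stationary inputs, an attractor is proved to exist if and only if an associated ensemble of cortical columns has no bounded incoherent solution on the negative time axis. In the uniform norm, it exists if and only if each driven column forgets its initial state. The nonexistence theorem is recovered under weaker assumptions and is extended to oscillatory instabilities, including a case with a unique equilibrium. A finite-dimensional attractor is shown to exist for every input on an open set of biophysical parameter values. On another open set, with strongly driven inhibitory neurons, the attractor is shown to exist exactly when the excitatory input is at or above a threshold. At the threshold, three of the four earlier assumptions hold, so the fourth cannot be deleted.
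\end{abstract}

\section{Introduction}
The electroencephalogram (EEG) records the joint activity of large populations of neurons, and is therefore naturally described by mean field models. In the model of Liley, Cadusch, and Dafilis \cite{LCD}, each point of the neocortex carries a column of excitatory and inhibitory neurons governed by ordinary differential equations. The columns communicate through a field that obeys telegraph equations. Computations with this model have been used to study cortical rhythms and anesthesia \cite{BL}, and have revealed chaotic behavior \cite{DLC}.

The first question about the long-term behavior of such a system is whether it has a compact global attractor. Since the columns are not smoothed in space, the answer depends on their internal dynamics. Marion \cite{Marion} constructed attractors for partly dissipative reaction-diffusion systems. Efendiev and Zelik \cite{EZ} studied a second order ordinary differential equation coupled to a heat equation. Using a Lyapunov function, they obtained an attractor for a monotone nonlinearity, and they found noncompact equilibrium sets in the nonmonotone case.

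The rigorous study of the EEG model is due to Shirani, Haddad, and de la Llave \cite{SHL}. Building on \cite{EZ}, they proved \cite[Th.~7.5 and Rem.~7.7]{SHL} that the equilibrium set is noncompact, and hence that no attractor exists, if there is an equilibrium for which
\begin{enumerate}
\item[(i)] the two corticocortical decay scales are equal;
\item[(ii)] the columns have a second equilibrium when the field is frozen;
\item[(iii)] both equilibria of the frozen columns are nondegenerate;
\item[(iv)] the equilibrium of the full system is nondegenerate.
\end{enumerate}
They checked these assumptions numerically for four parameter sets, and explained why the usual methods for proving existence are unpromising \cite[Sec.~7.1]{SHL}. To our knowledge, no necessary and sufficient condition has been given since, and existence has not been proved for any biophysical parameter set.

The aim of this paper is to give such a condition for the whole range of parameters (Theorem~\ref{th:main}) and to apply it in both directions. We place a continuum of identical columns at each point and let their mean firing rate generate the field. The original model has an attractor exactly when, in every bounded solution of this system on $(-\infty,0]$, the columns at the same point coincide.

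Several of our tools have earlier sources. Young measures were used for the dynamics of viscoelastic media by Andrews and Ball \cite{AB} and Theil \cite{Theil}. Uniqueness of the bounded response of a driven system is Jaeger's echo state property \cite{Jaeger,CALP}. The fact that an unstable ordinary differential subsystem destabilizes an equilibrium is known for reaction-diffusion-ODE systems \cite{MKS,KMM}. The expectation that internal stability of this subsystem governs compactness is stated in \cite{EZ}. For the EEG model, we show that a precise form of this expectation is true in the uniform norm and false in the phase spaces of \cite{SHL}.

Sections~\ref{sec:notation} and~\ref{sec:model} contain preliminaries and the model. Section~\ref{sec:semi} constructs the semigroup, and Section~\ref{sec:criterion} proves the necessary and sufficient conditions. Section~\ref{sec:non} applies them to nonexistence and Section~\ref{sec:exist} to existence. Section~\ref{sec:threshold} establishes a sharp threshold, and Section~\ref{sec:conclusion} discusses the results.

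\section{Notation and Preliminaries}\label{sec:notation}
We identify $\Omega=(0,\omega)^2$ with the flat torus, so that all Sobolev spaces are periodic, and we write $\R_-=(-\infty,0]$. The letter $C$ denotes constants that may change from line to line. A hat denotes the difference of two solutions, as in $\hat z=z-\tilde z$.

A \emph{global attractor} of a semigroup $S(t)$ is a compact set $\mathscr A$ such that $S(t)\mathscr A=\mathscr A$ and $\dist(S(t)\mathscr B,\mathscr A)\to0$ for every bounded set $\mathscr B$. Here $\dist$ is the Hausdorff semidistance. A continuous semigroup on a complete metric space has a global attractor if it has a bounded absorbing set and $\{S(t_n)u_n\}$ is precompact whenever $\{u_n\}$ is bounded and $t_n\to\infty$ \cite[Sec.~I.1]{Temam}.

Let $Z$ be a compact metric space. A \emph{Young measure} is a measurable family $(\pi_x)_{x\in\Omega}$ of probability measures on $Z$. Measurable maps $\zeta^n:\Omega\to Z$ \emph{generate} it if
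\[
\int_\Omega\psi(x,\zeta^n(x))\,dx\to\int_\Omega\int_Z\psi(x,\zeta)\,d\pi_x(\zeta)\,dx
\]
for every bounded $\psi$ that is measurable in $x$ and continuous in $\zeta$.

\begin{proposition}[Young measures {\cite[Sec.~IV.2]{Warga}, \cite[Lemma~3.22]{Kallenberg}}]\label{prp:young}
Every sequence of measurable maps $\Omega\to Z$ has a subsequence that generates a Young measure. Every Young measure is generated by some sequence. For every Young measure there is a measurable $\zeta:\Omega\times(0,1)\to Z$ such that $\pi_x$ is the law of $\zeta(x,\cdot)$ under Lebesgue measure.
\end{proposition}

We often use the following \emph{averaging principle}. If $\varphi,\psi$ are bounded on $(-\infty,t]$ and $\dot\varphi=d\,(\psi-\varphi)$ with $\inf d>0$, then
\[
\varphi(t)=\int_{-\infty}^t d(s)e^{-\int_s^td}\,\psi(s)\,ds
\]
is a weighted average of the past values of $\psi$.

\section{Model Description}\label{sec:model}
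Let $X,Y\in\{\E,\I\}$ label the excitatory and inhibitory populations. The unknowns are the membrane potentials $v_Y$, the synaptic activations $i_{XY}$, and the corticocortical fields $w_{\E Y}$. We use the parameters of \cite{SHL} and set
\[
a_Y=V_{\E Y},\quad b_Y=-V_{\I Y},\quad c_{XY}=\frac{e\Upsilon_{XY}}{\gamma_{XY}},\quad
f_X(v)=\frac{F_X}{1+e^{-\sqrt2(v-\mu_X)/\sigma_X}}.
\]
With $j_{XY}=i_{XY}+\gamma_{XY}^{-1}\partial_ti_{XY}$, the model \cite[(3.1)]{SHL} consists of the \emph{column equations}
\begin{equation}\label{eq:column}
\begin{aligned}
\tau_Y\partial_tv_Y&=-v_Y+(1-v_Y/a_Y)\,i_{\E Y}-(1+v_Y/b_Y)\,i_{\I Y},\\
\partial_ti_{XY}&=\gamma_{XY}(j_{XY}-i_{XY}),\\
\partial_tj_{XY}&=\gamma_{XY}\big(c_{XY}[N_{XY}f_X(v_X)+h_{XY}]-j_{XY}\big)
\end{aligned}
\end{equation}
with input $h=g(x)+w(x,t)$, and the \emph{field equations}
\begin{equation}\label{eq:field}
\big[(\partial_t+\nu\Lambda_{\E Y})^2-\tfrac32\nu^2\Delta\big]w_{\E Y}=\nu^2\Lambda_{\E Y}^2M_{\E Y}\,r
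\end{equation}
with source $r=f_\E(v_\E)$. By convention, $w_{\I Y}=0$ and $M_{\I Y}=0$. We abbreviate \eqref{eq:column} as
\[
\dot z=P(z)+Bh,\qquad z=(v,i,j)\in\R^{10},
\]
and write $f_\E(z)$ for $f_\E(v_\E)$. A column with constant input $h$ is called \emph{frozen}.

Throughout the paper, $V_{\I Y}<0$, all other parameters are positive, and the subcortical input $g\in L^\infty(\Omega;\R_+^4)$ is independent of time. The biophysical ranges in Table~\ref{tb} are used only in the examples.

\begin{table}[t]
\centering\small
\caption{Biophysical ranges, in the units of \cite[Table~1]{SHL}, and three parameter sets. An asterisk means any value in the range. The size $\omega$ of the domain is arbitrary.}\label{tb}
\medskip
\begin{tabular}{|ll|lll|}\hline
Parameter&Range&Set A&Set B&Set C\\\hline
$\tau_\E,\tau_\I$&$[0.005,0.15]$&$*$, see text&$*,*$&$*,*$\\
$V_{\E\E},V_{\E\I}$&$[50,80]$&$50,\ 80$&$50,\ 50$&$50,\ *$\\
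$V_{\I\E},V_{\I\I}$&$[-20,-5]$&$-20,\ -20$&$-20,\ -20$&$-20,\ *$\\
$\gamma_{\E\E},\gamma_{\E\I}$&$[100,1000]$&$1000,\ 100$&$1000,\ 1000$&$500,\ *$\\
$\gamma_{\I\E},\gamma_{\I\I}$&$[10,500]$&$500,\ 500$&$500,\ 500$&$500,\ *$\\
$\Upsilon_{\E\E},\Upsilon_{\E\I}$&$[0.1,2]$&$0.1,\ 2$&$0.13,\ 0.1$&$1,\ *$\\
$\Upsilon_{\I\E},\Upsilon_{\I\I}$&$[0.1,2]$&$0.1,\ 2$&$0.1,\ 0.1$&$0.1,\ *$\\
$N_{\E\E},N_{\E\I}$&$[2000,5000]$&$2000,\ 2000$&$2000,\ 2000$&$2000,\ *$\\
$N_{\I\E},N_{\I\I}$&$[100,1000]$&$100,\ 1000$&$100,\ 100$&$100,\ *$\\
$M_{\E\E},M_{\E\I}$&$[2000,5000]$&$2000,\ 2000$&$*,*$&$*,*$\\
$F_\E,F_\I$&$[50,500]$&$50,\ 500$&$50,\ 50$&$50,\ 50$\\
$\mu_\E,\mu_\I$&$[15,30]$&$30,\ 30$&$30,\ 30$&$20,\ *$\\
$\sigma_\E,\sigma_\I$&$[2,7]$&$2,\ 2$&$7,\ 7$&$2,\ *$\\
$\Lambda_{\E\E},\Lambda_{\E\I}$&$[0.1,1]$&$*,*$&$*,*$&$*,*$\\
$\nu$&$[100,1000]$&$*$&$*$&$*$\\\hline
\end{tabular}
\end{table}

\subsection{The Columns}
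Let $D_Y=1+i_{\E Y}/a_Y+i_{\I Y}/b_Y$ and
\[
U_Y(i,\iota)=\frac{i-\iota}{1+i/a_Y+\iota/b_Y},\qquad
\Psi_Y(v,\iota)=\frac{v+(1+v/b_Y)\iota}{1-v/a_Y}.
\]
Then
\begin{equation}\label{eq:vforms}
\tau_Y\partial_tv_Y=D_Y\big(U_Y(i_{\E Y},i_{\I Y})-v_Y\big)=(1-v_Y/a_Y)\big(i_{\E Y}-\Psi_Y(v_Y,i_{\I Y})\big).
\end{equation}
For $i,\iota\ge0$, the function $U_Y$ takes values in $(-b_Y,a_Y)$, increases with $i$, and decreases with $\iota$. Two solutions satisfy
\begin{equation}\label{eq:diff}
\tau_Y\partial_t\hat v_Y=-D_Y\hat v_Y+(1-\tilde v_Y/a_Y)\,\hi_{\E Y}-(1+\tilde v_Y/b_Y)\,\hi_{\I Y}.
\end{equation}
Put $h^{\max}_{XY}=\|g_{XY}\|_{L^\infty}+M_{XY}F_\E$, and let $\Pi$ be the nearest point projection onto the box
\[
K=\big\{z:\ -b_Y\le v_Y\le a_Y,\quad 0\le i_{XY},j_{XY}\le c_{XY}(N_{XY}F_X+h_{XY}^{\max})\big\}.
\]
For inputs $0\le h(t)\le h^{\max}$, this box is positively invariant. By the averaging principle, applied to $j$, $i$, and $v$ in turn, every bounded solution on $\R_-$ lies in $K$ and has $v_Y$ uniformly below $a_Y$.

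Suppose that $g$ is constant. For each $v$, the equation
\begin{equation}\label{eq:static}
v_\I=U_\I\big(c_{\E\I}[(N_{\E\I}+M_{\E\I})f_\E(v)+g_{\E\I}],\ c_{\I\I}[N_{\I\I}f_\I(v_\I)+g_{\I\I}]\big)
\end{equation}
has a unique solution, since its right side decreases with $v_\I$. Let $I(v)=c_{\I\E}[N_{\I\E}f_\I(v_\I)+g_{\I\E}]$. The space-homogeneous equilibria correspond to the solutions $v=v_\E$ of
\begin{equation}\label{eq:Theta}
\Theta(v):=\Psi_\E(v,I(v))-c_{\E\E}(N_{\E\E}+M_{\E\E})f_\E(v)=c_{\E\E}g_{\E\E}.
\end{equation}

\subsection{The Field}
Write \eqref{eq:field} as $\dot\bw=\bA\bw+\mathbb Br$ for $\bw=(w,\partial_tw)$, and let $\cE_0=H^1\times L^2$ and $\cE_1=H^2\times H^1$. The substitution $e^{\nu\Lambda_{\E Y}t}w_{\E Y}$ gives the standard wave equation, so $\|e^{t\bA}\|\le Ce^{-\kappa t}$ on both spaces for some $\kappa>0$. The operator $\mathbb G=\bA^{-1}\mathbb B$ is bounded from $L^2$ to $\cE_1$. If $\partial_tr\in L^1(s,t;L^2)$, integration by parts in Duhamel's formula gives
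\begin{equation}\label{eq:parts}
\bw(t)=e^{(t-s)\bA}[\bw(s)+\mathbb Gr(s)]-\mathbb Gr(t)+\int_s^te^{(t-t')\bA}\mathbb G\,\partial_tr(t')\,dt'.
\end{equation}

Let $\nu_0=\sqrt{3/2}\,\nu$. By Poisson's formula, also used in \cite[Prop.~5.3]{SHL}, the field generated by a bounded source $r$ is the space-time convolution $\W r=k*r$, where $k=0$ for $t\le0$ and
\[
k_{\E Y}(x,t)=\frac{M_{\E Y}\nu^2\Lambda_{\E Y}^2}{2\pi\nu_0}\,e^{-\nu\Lambda_{\E Y}t}\sum_{n\in\mathbb Z^2:\ |x+\omega n|<\nu_0t}\big(\nu_0^2t^2-|x+\omega n|^2\big)^{-1/2}.
\]
This kernel is nonnegative, has integral $M_{\E Y}$, and is positive for $t\ge t_1:=\omega/\nu_0$. Since $k\in L^1$, the operator $\W$ maps bounded subsets of $L^\infty$ to equicontinuous families. Hence
\begin{equation}\label{eq:compact}
r^n\to r\ \text{weakly* in }L^\infty\quad\Longrightarrow\quad\W r^n\to\W r\ \text{locally uniformly}.
\end{equation}
On sources independent of time, $\W_{\E Y}=M_{\E Y}\Lambda_{\E Y}^2(\Lambda_{\E Y}^2-\frac32\Delta)^{-1}$, which is compact from $L^2$ to $L^\infty$.

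\section{Semidynamical Systems and Absorbing Sets}\label{sec:semi}
For the state $u=(z,\bw)$ we use the spaces
\[
\Uw=L^2\times\cE_0,\qquad\Us=L^2\times\cE_1,\qquad\Ui=L^\infty\times\cE_1.
\]
A \emph{solution} is a continuous curve in $\Uw$ that satisfies \eqref{eq:column} for almost every $x$ and satisfies Duhamel's formula for \eqref{eq:field}. Let $\Dw$ be the set of initial values of solutions with $i\ge0$ and $w\ge0$ for all $t\ge0$. Set $\Ds=\Dw\cap\Us$ and $\Di=\Dw\cap\Ui$, each with the metric of the smaller space. The sets $\Dw$ and $\Ds$ are the biophysical phase spaces of \cite[Sec.~5.1]{SHL}.

The well-posedness estimates in \cite{SHL} bound the $L^2$-norm of the product $vi$ by the product of the $L^2$-norms of its factors. Since this is not valid in general, we give an independent proof.

\begin{proposition}[Well-posedness and dissipation]\label{prp:well}
The set $\Dw$ is closed, and the solutions define a continuous semigroup $S(t)$ on it with a bounded absorbing set. On bounded time intervals, $r\in L^2$ and $\bw\in\cE_0$ are Lipschitz functions of $u_0\in\Dw$. The sets $\Ds$ and $\Di$ are positively invariant. After decreasing $\kappa$,
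\begin{gather}
\|z(t)-\Pi z(t)\|_{L^2}\le Ce^{-\kappa t}\|u_0\|_{\Uw},\qquad
\|z(t)-\Pi z(t)\|_{L^\infty}\le Ce^{-\kappa t}\|u_0\|_{\Ui},\label{eq:box}\\
\|\bw(t)-e^{t\bA}\bw_0\|_{\cE_1}\le C(1+\|u_0\|_{\Uw}).\label{eq:smooth}
\end{gather}
\end{proposition}
\begin{proof}
Replace $i$ by its positive part in the $v$-equations, and let $u_0\in\Uw$. Insert a given $\varphi\in C([0,T];L^2)$ in place of $f(v)=(f_\E(v_\E),f_\I(v_\I))$, and solve the resulting linear equations for $\bw$, $(i,j)$, and $v$ in turn. For each population,
\[
v=e^{-A}v_0+p,\qquad A=\tau^{-1}\int_0^tD\ge t/\tau,
\]
where $p\in[-b,a]$ is the solution with zero initial value. By \eqref{eq:diff}, $|\hat A|+|\hat p|\le C\int_0^t|\hi|$ pointwise in $x$. Since $(1+|v|)f_X'(v)$ is bounded, the function $(v_0,A,p)\mapsto f_X(e^{-A}v_0+p)$ is globally Lipschitz on $\R\times\R_+\times[-b,a]$. Therefore
\[
\|f(v(t))-f(\tilde v(t))\|_{L^2}\le C_T\|\hat u_0\|_{\Uw}+C_T\int_0^t\|\hat\varphi(s)\|_{L^2}\,ds.
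\]
Picard iteration gives a unique global solution of the modified system, and $f(v),\bw,i,j,A,p$ are Lipschitz functions of $u_0$. Continuous dependence of $v$ follows by dominated convergence from $|\hat v|\le|\hat v_0|+|v_0|\min(1,|\hat A|)+|\hat p|$. The modification is inactive when $i\ge0$. Hence $\Dw$ is closed and positively invariant, and $S(t)$ is continuous on it.

Extend $r$ by zero to $t<0$. Then $w$ is the sum of $\W r$ and an exponentially decaying free field. The part of $(i,j)$ produced from zero data by $N_{XY}f_X+g+\W r$ obeys the bounds that define $K$, and the remaining part decays exponentially. Together with the formula for $v$ and the embedding $H^2\subset L^\infty$, this proves \eqref{eq:box}. Since $0\le r\le F_\E$, there is a bounded absorbing set. Finally,
\begin{equation}\label{eq:R}
\partial_tr=R(z),\qquad\text{where $R$ is continuous and }|R(z)|\le C(1+|z|),
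\end{equation}
again because $(1+|v|)f_\E'(v)$ is bounded. Now \eqref{eq:parts} gives \eqref{eq:smooth}. The invariance of $\Ds$ and $\Di$ follows from \eqref{eq:box} and \eqref{eq:smooth}.
\end{proof}

\section{Necessary and Sufficient Conditions for a Global Attractor}\label{sec:criterion}
By Proposition~\ref{prp:well}, compactness can be lost only through rapid spatial oscillation of $z$. By \eqref{eq:compact}, the field responds only to the local average of such oscillations. This suggests placing a family of columns, labeled by $y\in(0,1)$, at each point $x$. We denote the average over $y$ by a bar.

\begin{definition}[Ensemble solution]
An \emph{ensemble solution} is a bounded measurable function $z:\Omega\times(0,1)\times\R_-\to\R^{10}$ such that, for almost every $(x,y)$,
\begin{equation}\label{eq:ensemble}
\partial_tz(x,y,t)=P(z)+B\big(g(x)+w(x,t)\big),\qquad w=\W r,\qquad r=\overline{f_\E(z)}.
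\end{equation}
It is \emph{coherent} if it is almost everywhere independent of $y$, and \emph{incoherent} otherwise.
\end{definition}

Ensemble solutions take values in $K$. By uniqueness for ordinary differential equations, coherence is equivalent to the vanishing of
\[
\Var z:=\int_\Omega\int_0^1|z(x,y,0)-\bar z(x,0)|^2\,dy\,dx.
\]

\begin{theorem}[Existence criterion]\label{th:main}
For all parameter values and every $g\in L^\infty(\Omega;\R^4_+)$, the following are equivalent:
\begin{enumerate}
\item[(I)] $S(t)$ has a global attractor in $\Dw$.
\item[(II)] $S(t)$ has a global attractor in $\Ds$.
\item[(III)] Every ensemble solution is coherent.
\end{enumerate}
When they exist, the two attractors coincide. In all cases, there is a bounded set $\mathscr B\subset\Di$ such that
\begin{equation}\label{eq:lower}
\dist_{\Uw}(S(T)\mathscr B,\mathscr K)\ge\sqrt{\Var z}
\end{equation}
for every $T>0$, every compact $\mathscr K\subset\Uw$, and every ensemble solution $z$.
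\end{theorem}
\begin{proof}
For a field $w=\W r$ with $0\le r\le F_\E$, let $\phi_x(t,s):K\to K$ denote the solution operator of the column with input $g(x)+w(x,\cdot)$. It is measurable in $x$ and continuous in the initial value.

\emph{Step 1.} We prove \eqref{eq:lower}, which shows that each of (I) and (II) implies (III). Let $\mathscr B$ consist of all pairs $(\zeta,\bw(-T))$, where $\zeta:\Omega\to K$ is measurable, $T\ge0$, and $w=\W r$ is the field of an ensemble solution. Since $r$ and $\partial_tr$ are uniformly bounded, \eqref{eq:parts} with $s\to-\infty$ shows that $\mathscr B$ is bounded in $\Ui$. Start the modified system of Proposition~\ref{prp:well} from such a pair at time $-T$. Its field is $\W r'$, where $r'=r$ before time $-T$ and $r'$ is its own firing rate afterwards. This field is nonnegative and $g+\W r'\le h^{\max}$, so the columns stay in $K$. Thus $\mathscr B\subset\Di$.

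Fix an ensemble solution $z$ and $T>0$. Choose $\zeta^n:\Omega\to K$ that generate the laws of $z(x,\cdot,-T)$, and let $(z^n,\bw^n)$ start from $(\zeta^n,\bw(-T))$ at time $-T$. Put $\tilde z^n(x,t)=\phi_x(t,-T)\zeta^n(x)$. For each $t\in[-T,0]$, the sequence $\tilde z^n(t)$ generates the laws of $z(x,\cdot,t)$. Hence $f_\E(\tilde z^n)\to r$ weakly*, and by \eqref{eq:compact} the supremum $e_n$ of $|\W[(f_\E(\tilde z^n)-r)\chi_{\{t>-T\}}]|$ over $\Omega\times[-T,0]$ tends to zero. We have
\[
\|w^n(t)-w(t)\|_{L^\infty}\le e_n+C\sup_{-T\le s\le t}\|z^n(s)-\tilde z^n(s)\|_{L^\infty}
\le e_n+C_T\int_{-T}^t\|w^n-w\|_{L^\infty}\,ds.
\]
Gr\"onwall's inequality gives $z^n(0)-\tilde z^n(0)\to0$. Consequently, for every $\zeta\in L^2$,
\[
\|z^n(0)-\zeta\|_{L^2}^2\to\int_\Omega\int_0^1|z(x,y,0)-\zeta(x)|^2\,dy\,dx\ge\Var z.
\]
By equicontinuity the convergence is uniform for $\zeta$ in compact sets, and \eqref{eq:lower} follows.

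\emph{Step 2.} We show that large-time limits are described by ensemble solutions. Let $\{u_n\}$ be bounded in $\Dw$, let $t_n\to\infty$, and write $(z^n,\bw^n)(t)=S(t+t_n)u_n$. Extend $r^n=f_\E(z^n)$ by zero to $t<-t_n$. Along a subsequence, $r^n\to r$ weakly* on $\Omega\times\R_-$. Put $w=\W r$. The free field decays, so \eqref{eq:compact} gives $w^n\to w$ in $L^2$, locally uniformly in $t$.

Since $|P(z)-P(\Pi z)|\le C(1+|z|)|z-\Pi z|$, estimate \eqref{eq:box} shows that
\[
\partial_tz^n=P(\Pi z^n)+B(g+w)+o(1)\quad\text{in }L^1(\Omega),
\]
locally uniformly in $t$. The map $P\circ\Pi$ is globally Lipschitz. Hence, for $s\le t\le0$,
\begin{equation}\label{eq:shadow}
z^n(\cdot,t)-\phi_{(\cdot)}(t,s)\Pi z^n(\cdot,s)\to0\quad\text{in }L^1(\Omega).
\end{equation}
Along a further subsequence, the maps $x\mapsto(\Pi z^n(x,-m))_{m\ge0}$ generate a Young measure on the compact metrizable space $K^{\mathbb N}$. Represent it by $(\zeta_m(x,y))_{m\ge0}$ as in Proposition~\ref{prp:young}. Testing with $|\zeta_m-\phi_x(-m,-m-1)\zeta_{m+1}|$ and using \eqref{eq:shadow} shows that this quantity vanishes almost everywhere. Thus
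\[
z(x,y,t):=\phi_x(t,-m)\zeta_m(x,y),\qquad -m\le t\le0,
\]
does not depend on $m$. By \eqref{eq:shadow}, $\Pi z^n(t)$ generates the laws of $z(x,\cdot,t)$ for every $t\le0$. In particular $r=\overline{f_\E(z)}$, so $z$ is an ensemble solution.

\emph{Step 3.} Assume (III). Then $z=z(x,t)$ in Step 2, and testing with $|\zeta-z(x,t)|^2$ gives $z^n(t)\to z(t)$ in $L^2$ for every $t\le0$. By Duhamel's formula and dominated convergence, $\bw^n(t)\to\bw(t)$ in $\cE_0$. Hence a global attractor $\mathscr A$ exists in $\Dw$.

If $\{u_n\}$ is bounded in $\Ds$, we use in addition that $R(z^n(t))\to R(z(t))$ in $L^2$ by \eqref{eq:R}, with uniformly bounded norms. Then \eqref{eq:parts} with $s=-t_n$ gives $\bw^n(t)\to\bw(t)$ in $\cE_1$. Thus $\{S(t_n)u_n\}$ is precompact in $\Us$, and its limit points lie in $\mathscr A$. So $\mathscr A$ attracts bounded sets in $\Ds$. By invariance, \eqref{eq:box}, and \eqref{eq:smooth}, the set $\mathscr A$ is bounded in $\Di$. Every sequence in $\mathscr A$ has the form $S(n)u_n$ with $u_n\in\mathscr A$, so $\mathscr A$ is compact in $\Ds$.
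\end{proof}

In the uniform norm, the criterion can be stated for one column at a time. Let $\mathscr G$ be the essential range of $x\mapsto(x,g(x))$. It is compact, and it is the graph of $g$ when $g$ is continuous.

\begin{theorem}[Existence criterion in the uniform norm]\label{th:uniform}
The semigroup has a global attractor in $\Di$ if and only if the following condition holds:
\begin{enumerate}
\item[(F)] For the field $w$ of every ensemble solution and every $(x,g^\circ)\in\mathscr G$, the column with input $g^\circ+w(x,\cdot)$ has only one bounded solution on $\R_-$.
\end{enumerate}
In this case the same set is the global attractor in $\Dw$ and $\Ds$.
\end{theorem}
\begin{proof}
Condition (F) implies coherence, so Theorem~\ref{th:main} provides $\mathscr A$. Repeat Steps 2 and 3 with $\{u_n\}$ bounded in $\Di$. Now $w^n(t)\to w(t)$ boundedly in $H^2\subset L^\infty$, so by \eqref{eq:box} the convergence \eqref{eq:shadow} holds in $L^\infty$. Let $d_T(x,g^\circ)$ be the diameter of the image of $K$ under the column flow from time $-T$ to time $0$, with input $g^\circ+w(x,\cdot)$. These compact images decrease with $T$, and each point of their intersection is the endpoint of a bounded solution. By (F), the continuous functions $d_T$ decrease to zero, uniformly on $\mathscr G$ by Dini's theorem. Therefore
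\[
\limsup_n\|z^n(0)-z(0)\|_{L^\infty}\le\inf_T\max_{\mathscr G}d_T=0.
\]
As in Step 3, $\mathscr A$ is compact and attracting in $\Di$.

Conversely, suppose that an attractor exists in $\Di$. By \eqref{eq:lower}, every ensemble solution is coherent. Suppose that (F) fails for such a solution $z$ at $(x_0,g^\circ)$, with two bounded solutions $\zeta^\pm$ and $|\zeta^+(0)-\zeta^-(0)|=4d>0$. Fix $T>0$. Split the set $E$ of points $x$ with $(x,g(x))$ within $\eps$ of $(x_0,g^\circ)$ into disjoint sets $E_1,E_2,\dots$ of positive measure. Change $z(\cdot,-T)$ to $\zeta^+(-T)$ on $E_n$ and to $\zeta^-(-T)$ on $E\setminus E_n$, and keep $\bw(-T)$. This gives initial values in $\mathscr B$, with solutions $(z^n,\bw^n)$.

As $\eps\to0$ we have $|E|\to0$. By Proposition~\ref{prp:well} and \eqref{eq:compact}, $w^n-w\to0$ uniformly on $\Omega\times[-T,0]$ and uniformly in $n$. For small $\eps$, therefore, $z^n(x,0)$ is within $d$ of $\zeta^+(0)$ on $E_n$ and within $d$ of $\zeta^-(0)$ on $E\setminus E_n$. So for every $T$, the set $S(T)\mathscr B$ contains infinitely many points at mutual distance at least $2d$ in $\Ui$. No compact set can attract $\mathscr B$, which is a contradiction.
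\end{proof}

\section{Nonexistence of a Global Attractor}\label{sec:non}
By Theorem~\ref{th:main}, one incoherent ensemble solution rules out an attractor. We construct such solutions by splitting the columns along an unstable direction, by moving some columns to another invariant set, and by mixing two frozen equilibria.

The equilibria of the model are the zeros $z_{\rm e}\in L^\infty$ of $\Xi(z)=P(z)+B(g+\W f_\E(z))$. We put $h_{\rm e}=g+\W f_\E(z_{\rm e})$, and call $z_{\rm e}$ \emph{nondegenerate} if $\Xi'(z_{\rm e})$ is invertible on $L^\infty$. After elimination of $j$, this is Assumption (iv) of \cite[Th.~7.5]{SHL}.

\begin{theorem}[Nonexistence of a global attractor]\label{th:non}
There is no global attractor in $\Dw$ or $\Ds$ if any one of the following holds:
\begin{enumerate}
\item[(I)] For some equilibrium, the matrix $J(x)=P'(z_{\rm e}(x))$ has an eigenvalue with positive real part on a set of positive measure.
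\item[(II)] For some nondegenerate equilibrium and some $(z^\circ,h^\circ)$ in the essential range of $(z_{\rm e},h_{\rm e})$, there is a compact set $Z\not\ni z^\circ$ that contains a forward orbit of the frozen column for every $h\in\R^4_+$ near $h^\circ$.
\item[(III)] The input $g$ is constant, and for some number $r$ the frozen column with input $(g_{XY}+M_{XY}r)$ has equilibria $z^\pm$ with $f_\E(z^-)<r<f_\E(z^+)$.
\end{enumerate}
A set $Z$ as in (II) exists if the frozen column with input $h^\circ$ has an equilibrium $z_0\ne z^\circ$ with $P'(z_0)$ invertible. In this case of (II), the equilibrium set of the model is noncompact in $\Uw$ and $\Us$.
\end{theorem}
\begin{proof}
For (III), choose $\theta\in(0,1)$ with $r=\theta f_\E(z^-)+(1-\theta)f_\E(z^+)$. The function equal to $z^-$ for $y<\theta$ and to $z^+$ otherwise is an incoherent ensemble solution. We prove (I) in Steps 1 and 2, and the remaining assertions in Step 3.

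\emph{Step 1.} We solve the linearized ensemble equation in a weighted space. Let $\lambda>0$ be the essential supremum of the real parts of the eigenvalues of $J(x)$. Schur triangularization gives $|e^{tJ(x)}|\le C(1+t)^9e^{\lambda t}$ for $t\ge0$. For $\beta>\lambda$, let $\mathcal X_\beta$ be the space of continuous $L^\infty$-valued functions on $\R_-$ with finite norm $\|\zeta\|_\beta=\sup e^{-\beta t}\|\zeta(t)\|_{L^\infty}$. Both $\W$ and
\[
\mathcal H\varphi(t)=\int_{-\infty}^te^{(t-t')J}\varphi(t')\,dt'
\]
are bounded in this norm. Let $\ell(x)$ be the derivative of $z\mapsto f_\E(z)$ at $z_{\rm e}(x)$. We claim that, for some $\beta\in(\lambda,\frac32\lambda)$, the equation
\begin{equation}\label{eq:linear}
\partial_t\zeta=J\zeta+B\W[\ell\bar\zeta]+\varphi
\end{equation}
has a bounded linear solution operator $\varphi\mapsto\zeta$ on $\mathcal X_\beta$. It suffices to solve $\rho-\ell\mathcal HB\W\rho=\psi$ boundedly for $\psi=\ell\mathcal H\bar\varphi$, and then to take $\zeta=\mathcal H(B\W\rho+\varphi)$.

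The operator $\ell\mathcal HB\W$ is a causal convolution in time. Its Laplace transform is
\[
\mathcal T(s)=\ell(s-J)^{-1}B\,\W(s),\qquad\re s>\lambda,
\]
where $\W(s)$ is spatial convolution with $\int_0^\infty e^{-st}k(\cdot,t)\,dt\in L^1(\Omega)$. Thus $\mathcal T(s)$ is an analytic family of compact operators on $L^\infty(\Omega)$. Since $\ell B=0$, we have $\|\mathcal T(s)\|=O(|s|^{-2})$. By the analytic Fredholm theorem \cite[Th.~VII.1.9]{Kato}, $1-\mathcal T(s)$ is invertible outside a bounded set with no accumulation point in $\re s>\lambda$. Choose a strip $|\re s-\beta|\le\eta$ inside $\lambda<\re s<\frac32\lambda$ that avoids this set. In the strip, $(1-\mathcal T(s))^{-1}-1=O(|s|^{-2})$. Shifting the contour shows that its inverse Laplace transform $\mathcal R(t)$, $t\in\R$, satisfies $\|\mathcal R(t)\|\le Ce^{\beta t-\eta|t|}$. Extend $\psi$ by zero to $t>0$. Then $\rho=\psi+\mathcal R*\psi$ solves the equation on $\R$, and by causality its restriction solves it on $\R_-$. This proves the claim.

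\emph{Step 2.} On a set of positive measure, choose measurably an eigenvalue $s(x)$ of $J(x)$ with $\re s(x)>\frac34\lambda$ and a unit eigenvector $p(x)$ with $|\re p(x)|\ge\frac12$. Let $\xi=\re(e^{s(x)t}p(x))$ on this set and $\xi=0$ elsewhere. Let $\varsigma(y)$ be the sign of $y-\frac12$. We seek an ensemble solution
\[
z=z_{\rm e}+d,\qquad d=\eps\varsigma\xi+\zeta.
\]
Since $\bar\varsigma=0$ and $\partial_t\xi=J\xi$, equation \eqref{eq:ensemble} becomes \eqref{eq:linear} with
\[
\varphi=\mathcal N(\zeta):=P(z_{\rm e}+d)-P(z_{\rm e})-Jd+B\W\big[\overline{f_\E(z_{\rm e}+d)-f_\E(z_{\rm e})-\ell d}\,\big].
\]
On the ball $\|\zeta\|_\beta\le\eps$ we have $|d|\le2\eps e^{3\lambda t/4}$. As $\beta<\frac32\lambda$, it follows that $\|\mathcal N(\zeta)\|_\beta\le C\eps^2$ and that $\mathcal N$ has Lipschitz constant $C\eps$ there. For small $\eps$, the contraction principle gives a solution with $\|\zeta\|_\beta\le C\eps^2$. It is incoherent because $d=\eps\varsigma\xi+O(\eps^2)$ at $t=0$.

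\emph{Step 3.} Assume (II). For $h$ in a compact neighborhood of $h^\circ$ in $\R_+^4$, let $\mathscr M(h)$ be the set of invariant probability measures of the frozen column that are supported in $Z$. It is convex, it is nonempty by the Krylov--Bogolyubov argument, and its graph is closed. Hence the integrals of $f_\E$ against these measures fill an interval $[\rho_-(h),\rho_+(h)]$, where $\rho_-$ is lower and $\rho_+$ is upper semicontinuous.

Let $E$ be a set of small positive measure on which $(z_{\rm e},h_{\rm e})$ is close to $(z^\circ,h^\circ)$, and let $0\le\theta\le\chi_E$. For $\rho$ in the weakly* compact convex set $\{\rho\in L^\infty(E):0\le\rho\le F_\E\}$, consider
\[
\Xi(z)=B\W[\theta(f_\E(z)-\rho)].
\]
As a function of $z\in L^\infty$, the right side has norm and Lipschitz constant at most $C|E|^{1/2}$. By nondegeneracy and the contraction principle, there is a locally unique solution $z_\rho=z_{\rm e}+O(|E|^{1/2})$. Each $z_\rho(x)$ is an equilibrium of the frozen column with input
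\[
h_\rho=g+\W[(1-\theta)f_\E(z_\rho)+\theta\rho]=h_{\rm e}+O(|E|^{1/2}).
\]
We fix $E$ so that, on $E$, the values $z_\rho$ stay at a distance $d>0$ from $Z$ and $\mathscr M(h_\rho)$ is defined, for all $\theta$ and $\rho$.

By compactness of $\W$, the map $\rho\mapsto h_\rho$ is continuous from the weak* topology to $L^\infty$. The correspondence $\rho\mapsto\{\rho':\rho_-(h_\rho)\le\rho'\le\rho_+(h_\rho)\text{ on }E\}$ has nonempty convex values, and it has closed graph by Fatou's lemma. The Kakutani--Fan--Glicksberg theorem \cite{Glicksberg} gives a fixed point $\rho$. By measurable selection, there are $\pi_x\in\mathscr M(h_\rho(x))$, $x\in E$, with $\int f_\E\,d\pi_x=\rho(x)$.

Take $\theta=\frac12\chi_E$. Distribute the columns with $x\in E$ and $y<\frac12$ according to $\pi_x$ at time zero, and let them follow the frozen flow. Keep all other columns at $z_\rho(x)$. By invariance of $\pi_x$, the moving columns stay in $Z$ and have mean firing rate $\rho(x)$ at all times. This is an incoherent ensemble solution.

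In the last case of the theorem, $z_0$ continues to a branch $z_0(h)$ of frozen equilibria. Take a small closed ball $Z$ around $z_0$ and replace $\mathscr M(h)$ by $\{\delta_{z_0(h)}\}$. Take $\theta=\chi_{E_n}$, where the sets $E_n\subset E$ satisfy $|E_n\bigtriangleup E_m|=|E|/2$ for $n\neq m$. The function equal to $z_0(h_\rho)$ on $E_n$ and to $z_\rho$ elsewhere is an equilibrium of the model. These equilibria have mutual $L^2$-distance at least $d(|E|/2)^{1/2}$.
\end{proof}

\begin{remark}[Comparison with the earlier theorem]
For $g\ge0$, the noncompactness assertion of \cite[Th.~7.5]{SHL} follows from the last assertion of Theorem~\ref{th:non} by evaluating Assumptions (ii) and (iii) at a typical point $x$. Assumption (i) and the invertibility of $P'(z_{\rm e})$ are not needed. Case (II) also allows nondegenerate periodic orbits and trapping regions in place of a second equilibrium. Cases (I) and (III) require no nondegeneracy.
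\end{remark}

We now show that the attractor can fail to exist when the equilibrium is unique. Take Set A in Table~\ref{tb} and $g=(0,g_{\E\I},0,0)$. At any equilibrium, homogeneous or not, $i_{\E\E}\le0.4e\|f_\E(v_\E)\|_{L^\infty}$ and $v_\E\le U_\E(i_{\E\E},0)$. Starting from $f_\E\le50$, this gives in turn
\[
v_\E\le26.1,\qquad f_\E(v_\E)\le3.2,\qquad v_\E\le3.5,\qquad f_\E'(v_\E)\le f_\E(v_\E)\le10^{-6}.
\]
Apply \eqref{eq:diff} to two equilibria. Since $\hi_{\I\I}$ has the sign of $\hat v_\I$, we get $|\hat v_\I|\le1.25|\hi_{\E\I}|$. Also $|\hi_{\I\E}|\le4.81|\hat v_\I|$. Therefore
\[
\|\hat v_\E\|_{L^\infty}\le(1.4\cdot0.4e+3.5\cdot4.81\cdot1.25\cdot80e)\,10^{-6}\|\hat v_\E\|_{L^\infty}\le0.005\,\|\hat v_\E\|_{L^\infty},
\]
and there is at most one equilibrium. To construct it, prescribe $v_\I=24$, solve the scalar equation for a constant $v_\E$ by the intermediate value theorem, and choose $g_{\E\I}$ so that $i_{\E\I}=\Psi_\I(24,i_{\I\I})$. This gives $i_{\I\I}\approx77.0$, $i_{\E\I}\approx276.3$, $g_{\E\I}\approx5.1\times10^3$, and $D_\I\approx8.30$. Set $\tau_\I=D_\I/500\approx0.0166$.

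A number $s$ with $\re s\ge0$ is an eigenvalue of $J$ exactly when
\[
(1-H_{\E\E})(1+H_{\I\I})+H_{\I\E}H_{\E\I}=0,\qquad
H_{XY}=\frac{(1-v_Y/V_{XY})c_{XY}N_{XY}f_X'(v_X)}{(D_Y+\tau_Ys)(1+s/\gamma_{XY})^2}.
\]
With $p=s/500$ we have $H_{\I\I}=\alpha(1+p)^{-3}$, where $\alpha=8.8e f_\I'(24)/D_\I\in(14,15)$. Moreover, $|H_{\E\E}|$ and $|(1+p)^3H_{\I\E}H_{\E\I}|$ are below $10^{-4}$. So the equation reads $(1+p)^3+\alpha=\epsilon(p)$, with $\epsilon$ analytic and $|\epsilon|<10^{-3}$. The cubic has the root $p_0=-1+\alpha^{1/3}e^{\mathrm i\pi/3}$, with $\re p_0>0.2$, and has modulus greater than $1$ on $|p-p_0|=0.1$. By Rouch\'e's theorem, Case (I) holds. The model has exactly one equilibrium and no global attractor.

\section{Existence of a Global Attractor}\label{sec:exist}
The quadratic terms that obstruct energy estimates \cite[Sec.~7.1]{SHL} can be handled in a logarithmic coordinate, in which excitation enters additively. Let $G$ be the $2\times2$ matrix whose entry in row $Y$ and column $X$ is $m_{XY}c_{XY}N_{XY}L_X$, where
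\[
m_{\E Y}=1+\frac{c_{\I Y}N_{\I Y}F_\I}{a_Y},\qquad m_{\I Y}=1+\frac{a_Y}{b_Y},\qquad
L_X=\max_{-b_X\le v\le a_X}(1-v/a_X)f_X'(v).
\]
It does not depend on $g$, $\omega$, $\tau_Y$, or the corticocortical parameters $\nu,\Lambda_{\E Y},M_{\E Y}$.

\begin{theorem}[Existence of a finite-dimensional attractor]\label{th:exist}
Assume one of the following:
\begin{enumerate}
\item[(I)] The spectral radius of $G$ is less than $1$.
\item[(II)] Both $g_{\E\E}+g_{\I\E}$ and $g_{\E\I}+g_{\I\I}$ exceed, almost everywhere, a sufficiently large constant that depends only on the parameters.
\end{enumerate}
Then $S(t)$ has a global attractor in $\Dw$, $\Ds$, and $\Di$, and its fractal dimension in $\Uw$ is finite.
\end{theorem}
\begin{proof}
\emph{Step 1.} Fix $(x,g^\circ)\in\mathscr G$. Consider two bounded column solutions on a half-line $(-\infty,T]$, with inputs between $g^\circ$ and $h^{\max}$ whose inhibitory components equal $g^\circ_{\I Y}$. We show that, with uniform constants $C,\beta>0$,
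\begin{equation}\label{eq:contract}
|\hat z(t)|\le Ce^{-\beta(t-s)}|\hat z(s)|+C\int_s^t|\hat h|\,dt',\qquad s\le t\le T.
\end{equation}
Assume (I) and omit the index $Y$. The coordinate $\eta=-a\log(1-v/a)$ is uniformly bounded on these solutions and satisfies
\[
\tau\dot\eta=i_\E+a+(a/b)i_\I-e^{\eta/a}[a+(1+a/b)i_\I].
\]
The partial derivatives of the right side with respect to $\eta$, $i_\E$, and $i_\I$ are
\[
-d:=-e^{\eta/a}[1+(1/a+1/b)i_\I],\qquad 1,\qquad -(1+v/b)e^{\eta/a}.
\]
By the averaging principle, $i_\I\ge c_\I g_\I^\circ$ and $v\ge-\sup i_\I\ge-c_\I(g_\I^\circ+N_\I F_\I)$. On the convex region given by these bounds and $-b\le v<a$,
\[
d\ge\frac{1+i_\I/a}{1-v/a}\ge\frac1{m_\E},\qquad 0\le(1+v/b)e^{\eta/a}\le m_\I d.
\]
Integrating along the segment between the two states, we obtain for the right derivative
\[
\tau_Y\partial_t|\hat\eta_Y|\le d_Y(t)\Big[-|\hat\eta_Y|+\sum_Xm_{XY}|\hi_{XY}|\Big],\qquad d_Y(t)\ge1/m_{\E Y}.
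\]
Also $|f_X(v_X)-f_X(\tilde v_X)|\le L_X|\hat\eta_X|$. Since $G$ is positive with spectral radius less than $1$, there are a positive vector $p$ and $\vartheta>1$ with $\vartheta^3Gp\le p$. Set $q_{XY}=c_{XY}N_{XY}L_Xp_X$ and
\[
Q=\max_{X,Y}\Big\{\frac{|\hat\eta_Y|}{p_Y},\ \frac{|\hat\jmath_{XY}|}{\vartheta q_{XY}},\ \frac{|\hi_{XY}|}{\vartheta^2q_{XY}}\Big\}.
\]
If a quotient attains the maximum, the normalized terms that drive it, apart from $\hat h$, sum to at most $Q/\vartheta$. Hence $\dot Q\le-\beta Q+C|\hat h|$, which proves \eqref{eq:contract}.

Under (II), we have $D_Y\ge d_0$ with $d_0$ as large as we please. Use $v$ in place of $\eta$. By \eqref{eq:diff}, the same argument applies with $m_{XY}=(a_Y+b_Y)/(|V_{XY}|d_0)$ and $L_X=\max f_X'$.

\emph{Step 2.} Taking $\hat h=0$ and $s\to-\infty$ in \eqref{eq:contract} gives (F), so the attractor $\mathscr A$ exists by Theorem~\ref{th:uniform}. For its dimension we use the method of trajectories \cite{MP}. Estimate \eqref{eq:contract} applies at almost every $x$ to two trajectories in $\mathscr A$. With Duhamel's formula, it gives for a fixed large $T$
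\[
\|\hat u(T)\|_{\Uw}\le\tfrac14\|\hat u(0)\|_{\Uw}+C_T\|\hat w\|_{C([0,T];L^2)}.
\]
The map $u(0)\mapsto w$ is Lipschitz into $C([0,T];H^1)\cap C^1([0,T];L^2)$, which embeds compactly in $C([0,T];L^2)$. Thus a subset of $\mathscr A$ of diameter at most $\delta$ splits into $n$ pieces on which $\|\hat w\|_{C([0,T];L^2)}\le\delta/(4C_T)$, with $n$ independent of the subset and of $\delta$. The image of each piece under $S(T)$ has diameter at most $\delta/2$. Iterating and using $S(T)\mathscr A=\mathscr A$ bounds the fractal dimension by $\log_2n$.
\end{proof}

For Set B in Table~\ref{tb}, put $\xi=\sqrt2(30-v)/7$. For $v\le50$,
\[
(1-v/50)f_X'(v)=\frac{20\sqrt2/7+\xi}{4\cosh^2(\xi/2)}\le\frac{4.05+\xi}{4+\xi^2}\le1.08,
\qquad\text{so}\qquad G\le\begin{pmatrix}0.81&0.21\\0.62&0.21\end{pmatrix}
\]
entrywise. This matrix maps $(1,0.8)$ to $(0.978,0.788)$, so (I) holds. By continuity, a finite-dimensional attractor exists for every input on a nonempty open subset of the biophysical range.

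The attractor need not be a point. Take $M_{\E\E}=5000$, $M_{\E\I}=2000$, and $g=(16/c_{\E\E},0,0,0)$ in Set B. Then $\Theta(20)\ge100/3-0.91ef_\E(20)>18$. At $v=30$ we have $v_\I\le U_\I(10e,0)<17.7$, so $I(30)<0.22$ and $\Theta(30)<15$. Since $\Theta(-20)<0$ and $\Theta(v)\to\infty$ as $v\to50$, equation \eqref{eq:Theta} has at least three solutions.

\section{A Sharp Threshold for Existence}\label{sec:threshold}
We finally decide existence for every value of $g_{\E\E}$ in a regime where the columns are bistable. In this section we abbreviate
\[
(a,b,c,N,M,f,\Psi)=(a_\E,b_\E,c_{\E\E},N_{\E\E},M_{\E\E},f_\E,\Psi_\E),
\]
and set $\iota_0=c_{\I\E}N_{\I\E}f_\I(a_\I)$ and $\Theta_0(v)=\Psi(v,\iota_0)-c(N+M)f(v)$.

Below the threshold, columns of low and high activity can coexist. At the threshold the low equilibrium undergoes a fold. A single column can still remain in the high state, but a positive fraction of such columns raises the field and destroys the low state.

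\begin{theorem}[Sharp threshold]\label{th:threshold}
Suppose that $M\ge N$ and that there are $-b<v_0<v_1<a$ with $v_1\ge\mu_\E$ and
\begin{equation}\label{eq:gain}
\Theta_0(v_0)>0,\qquad\Psi(v_1,\iota_0)<cNf(v_1),\qquad cNf'(v_1)<1.
\end{equation}
Consider constant inputs $g=(g_{\E\E},g_{\E\I},0,0)$. For every sufficiently large $g_{\E\I}$ there is $g_*>0$, given by a local maximum value $cg_*$ of $\Theta$, such that
\[
\text{$S(t)$ has a global attractor in $\Dw$, equivalently in $\Ds$}\quad\Longleftrightarrow\quad g_{\E\E}\ge g_*.
\]
For $g_{\E\E}=g_*$, the model has a homogeneous equilibrium $z_*$ whose frozen column has a second equilibrium, and $P'$ is invertible at both. For this input there is no global attractor in $\Di$.
\end{theorem}
\begin{proof}
Let $\eps=1/g_{\E\I}$ be small. Constants $C$ are independent of $\eps$.

\emph{Step 1.} We locate the fold. We have
\[
(1-v/a)^2\,\Theta_0'(v)=1+\iota_0(1/a+1/b)-c(N+M)(1-v/a)^2f'(v).
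\]
The logarithm of $(1-v/a)^2f'(v)$ has negative second derivative, so $\Theta_0'$ has at most two zeros in $[-b,a)$. Since $\Theta_0(-b)<0<\Theta_0(v_0)$, $\Theta_0(v_1)<0$, and $\Theta_0(v)\to\infty$ as $v\to a$, it has exactly two, both simple. The first, $v_\ell<v_1$, is a nondegenerate maximum with value $cg_0>0$. There is $v_h>v_1$ such that $\Theta_0<cg_0$ on $[-b,v_h)\setminus\{v_\ell\}$, $\Theta_0(v_h)=cg_0$, and $\Theta_0'>0$ on $[v_h,a)$.

The right side of \eqref{eq:static} is smooth up to $\eps=0$, where it equals $a_\I$. Hence $I\le\iota_0$ and $I=\iota_0+O(\eps)$ in $C^2$. So $\Theta\le\Theta_0$ has a nondegenerate local maximum at $v_*=v_\ell+O(\eps)$, with value $cg_*$, where $0<g_*\le g_0$. Let $z_*$ be the corresponding equilibrium for $g_{\E\E}=g_*$.

\emph{Step 2.} Freeze the field at $w_{\E Y}=M_{\E Y}f(v_*)$. Eliminating $v_\I$ as in \eqref{eq:static}, the equilibria of the frozen column are the zeros of
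\[
H(v)=c[Nf(v)+Mf(v_*)+g_{\E\E}]-\Psi(v,\iota(v)),
\]
where $\iota$ is continuous, $0\le\iota\le\iota_0$, and $\iota(v_*)=I(v_*)$. We have $H(-b)>0$, $H(v_*)=c(g_{\E\E}-g_*)$, $H(v_1)>0$, and $H(v)\to-\infty$ as $v\to a$. There is always a zero in $(v_1,a)$. If $g_{\E\E}<g_*$, there is another below $v_*$, and Theorem~\ref{th:non}(III) excludes an attractor.

\emph{Step 3.} We show that two bounded column solutions on $\R_-$ with the same input $g+w$, $w\ge0$, coincide if both have $v_\E\ge v_1$ for all $t$, or if both have $v_\E\to v_*$ as $t\to-\infty$. Every bounded solution has $D_\I\ge1/(C\eps)$. By the averaging principle,
\begin{equation}\label{eq:saturate}
a_\I-C\eps\le v_\I\le a_\I,\qquad\iota_0-C\eps\le i_{\I\E}\le\iota_0.
\end{equation}
Let $\|\cdot\|$ be the supremum over $t\le t_0$. From \eqref{eq:diff},
\begin{equation}\label{eq:two}
\|\hat v_\I\|\le C\eps(\|\hat v_\E\|+\|\hat v_\I\|),\qquad\|\hat v_\E\|\le q\|\hat v_\E\|+C\|\hat v_\I\|.
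\end{equation}
Here $C$ is independent of $g_{\E\E}$ and $q=cN\|(1-\tilde v_\E/a)/D_\E\|\sup f'$, with $\sup f'$ taken between the two solutions. In the first case, $q\le cNf'(v_1)<1$. In the second case, $\partial_tv_\E\to0$ because $\partial_t^2v_\E$ is bounded. Then \eqref{eq:vforms} gives $D_\E=(1-v_*/a)\partial_v\Psi(v_*,i_{\I\E})+o(1)$. Since $\Theta_0'(v_\ell)=0$, we get $q=N/(N+M)+O(\eps)+o(1)$ as $t_0\to-\infty$. In both cases \eqref{eq:two} forces $\hat v=0$ for $t\le t_0$, and hence $\hat z=0$.

For $g_{\E\E}=g_*$, a null vector of $P'$ at $z_*$, or at the high equilibrium of Step 2, also satisfies \eqref{eq:two} and therefore vanishes. These two equilibria violate (F). It remains to prove that every ensemble solution is coherent when $g_{\E\E}\ge g_*$.

\emph{Step 4.} Let $v^-$ and $v^+$ be the essential infimum and supremum of $v_\E$ for an ensemble solution. The averaging principle gives $i_{\E\E}\ge c[(N+M)f(v^-)+g_{\E\E}]$. Applied to \eqref{eq:vforms}, it then gives $\Theta_0(v^-)\ge cg_{\E\E}$. If $g_{\E\E}>g_0$, it follows that $v^->v_h>v_1$, and Step 3 gives coherence.

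From now on let $g_*\le g_{\E\E}\le g_0$, so that $v_\E$ stays below $a$ uniformly in $\eps$. The same argument with \eqref{eq:saturate} gives $\Theta_0(v^+)\le cg_0+C\eps$. Hence $f(v_\E)\le f^+:=f(v_h)+C\eps$.

\emph{Step 5.} We show that either all columns are high, or all stay uniformly below $v_h$ in the distant past. Choose $\iota_1$ with $\Psi(v_1,\iota_0)<\iota_1<cNf(v_1)$. By \eqref{eq:column} and \eqref{eq:vforms}, no column leaves the set $\{v_\E\ge v_1,\ i_{\E\E}\ge\iota_1,\ j_{\E\E}\ge\iota_1\}$. There is a time $T$, independent of $\eps$, such that a column enters this set if it receives $w_{\E\E}\ge Mf(v_1)$ for a duration $T$. Indeed, $cMf(v_1)>\iota_1$, so $j_{\E\E}$ and $i_{\E\E}$ exceed $\iota_1$ after a bounded time. Then $v_\E$ increases at a uniform rate until it reaches $v_1$.

There is $\delta>0$ such that, for all sources $0\le\rho\le F_\E+1$ and all $(x,t)$,
\begin{equation}\label{eq:harnack}
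\W_{\E\E}\rho(x,t)\le\delta\ \Longrightarrow\ \W_{\E\E}\rho\le M(f(v_h)-f(v_1))\ \text{ on }\Omega\times[t-t_1-T,\,t-t_1].
\end{equation}
Otherwise, after translation to $(x,t)=(0,0)$, a weak* limit of counterexamples would satisfy $\W_{\E\E}\rho(0,0)=0$. By positivity of the kernel it would vanish for $t<-t_1$, contradicting \eqref{eq:compact}.

Apply \eqref{eq:harnack} to $\rho=f^+-r$. If $\max_xw_{\E\E}\ge Mf^+-\delta$ at arbitrarily negative times, then all columns are trapped at all times, and Step 3 gives coherence. Otherwise, there is $t_0$ such that
\[
i_{\E\E}\le c[(N+M)f^++g_0-\delta]\le\Psi(v_h,\iota_0)-c\delta+C\eps\qquad\text{for }t\le t_0.
\]
By \eqref{eq:saturate} and the averaging principle, $v_\E\le v_2$ for $t\le t_0$, where $v_2\in(v_\ell,v_h)$ is independent of small $\eps$. By Step 1, there is $\kappa_0>0$, independent of small $\eps$, with
\begin{equation}\label{eq:quadratic}
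\Theta(v)-cg_{\E\E}\le-\kappa_0(v-v_*)^2\qquad\text{for }-b\le v\le v_2.
\end{equation}

\emph{Step 6.} In this remaining case, we show that almost every column has $v_\E\to v_*$ as $t\to-\infty$. Let hats denote differences from $z_*$. Let $\av\cdot$ denote the integral over $\Omega\times(0,1)\times(-L,t_0)$, and put $Q=\av{\hat v_\E^2}$. We write $\alpha\simeq\alpha'$ if $|\alpha-\alpha'|\le C\eps Q+O(1)$, where $O(1)$ is bounded as $L\to\infty$ and may depend on $\eps$.

The linear map $\mathcal K$ from $f_X(v_X)$ to $i_{XY}-c_{XY}g_{XY}$ is built from averaging in $y$ and convolutions with nonnegative causal kernels that decay exponentially in time. Its mass is $m=c_{XY}(N_{XY}+M_{XY})$. For bounded $\varphi$, Fubini's theorem and Jensen's inequality give
\begin{equation}\label{eq:filter}
\av{\mathcal K\varphi}=m\av\varphi+O(1),\qquad\av{(\mathcal K\varphi)^2}\le m^2\av{\varphi^2}+O(1).
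\end{equation}
By \eqref{eq:diff}, $|\hat v_\I|$ is bounded by such a convolution, of mass $C\eps$, of $|\hi_{\E\I}|+|\hi_{\I\I}|$. Since $\av{\hi_{\I Y}^2}\le C\av{\hat v_\I^2}+O(1)$, we obtain
\[
\av{\hi_{\E\I}^2}\le CQ+O(1),\qquad\av{\hat v_\I^2+\hi_{\I\E}^2+\hi_{\I\I}^2}\le C\eps^2Q+O(1).
\]
By Young's inequality, $\av{|\varphi\psi|}\simeq0$ whenever $\varphi\in\{\hat v_\I,\hi_{\I\E},\hi_{\I\I}\}$ and $\psi$ is one of these three functions, $\hat v_\E$, or $\hi_{\E\I}$. Integrate \eqref{eq:diff} for $Y=\I$ with $\tilde z=z_*$. Using \eqref{eq:filter}, Taylor's formula, and $1-v_\I^*/a_\I=O(\eps)$, we find
\begin{gather*}
D_\I^*\av{\hat v_\I}+(1+v_\I^*/b_\I)\av{\hi_{\I\I}}\simeq(1-v_\I^*/a_\I)\,c_{\E\I}(N_{\E\I}+M_{\E\I})f'(v_*)\av{\hat v_\E},\\
\av{\hi_{\I Y}}\simeq c_{\I Y}N_{\I Y}f_\I'(v_\I^*)\av{\hat v_\I},
\end{gather*}
where stars denote values at $z_*$. These are the linear equations obtained by differentiating \eqref{eq:static}. Since $D_\I^*\ge1$, they give $\av{\hi_{\I\E}}\simeq I'(v_*)\av{\hat v_\E}$.

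The function $\Psi$ is affine in $\iota$, with a smooth slope $\psi(v)$, and $I',I''=O(\eps)$. Therefore
\begin{align*}
\av{\Psi(v_\E,i_{\I\E})-\Psi(v_\E,I(v_\E))}&=\av{\psi(v_\E)\,[\hi_{\I\E}-I(v_\E)+I(v_*)]}\\
&\simeq\psi(v_*)\av{\hi_{\I\E}-I'(v_*)\hat v_\E}\simeq0.
\end{align*}
By \eqref{eq:vforms}, $i_{\E\E}-\Psi(v_\E,i_{\I\E})$ is the time derivative of the bounded function $-\tau_\E a\log(1-v_\E/a)$. With \eqref{eq:filter}, this gives $\av{\Psi(v_\E,i_{\I\E})}\simeq c\av{(N+M)f(v_\E)+g_{\E\E}}$. Combining the two relations,
\[
\av{\Theta(v_\E)-cg_{\E\E}}\simeq0.
\]
Now \eqref{eq:quadratic} yields $(\kappa_0-C\eps)Q\le O(1)$. For small $\eps$, we conclude that $\int_{-\infty}^{t_0}\hat v_\E^2\,dt<\infty$ for almost every $(x,y)$. As $v_\E$ is Lipschitz in $t$, it tends to $v_*$ as $t\to-\infty$. Step 3 gives coherence, and Theorem~\ref{th:main} completes the proof.
\end{proof}

Set C in Table~\ref{tb} satisfies the assumptions with $v_0=5$ and $v_1=30$. Indeed, $\iota_0\le e$ and $cN=4e$, so
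\[
\Theta_0(5)>5-0.05,\qquad\Psi(30,\iota_0)<93<540<cNf(30),\qquad cNf'(30)<0.33.
\]
The assumptions therefore hold on a nonempty open subset of the biophysical range.

\begin{remark}[Necessity of a nondegeneracy assumption]
Take $g_{\E\E}=g_*$ and $\Lambda_{\E\E}=\Lambda_{\E\I}$ in Theorem~\ref{th:threshold}. Assumptions (i)--(iii) of \cite[Th.~7.5]{SHL} hold, yet a global attractor exists and the equilibrium set is compact. Thus Assumption (iv) cannot be deleted from that theorem or from Theorem~\ref{th:non}(II). The same example shows that (F) cannot replace coherence in Theorem~\ref{th:main}.
\end{remark}

\section{Discussion and Conclusion}\label{sec:conclusion}
We have shown that incoherence of columns driven by a common, self-generated field is the only obstruction to a global attractor for the EEG model. Both existence and nonexistence occur on open subsets of the biophysical range. Two simpler criteria fail in $\Dw$ and $\Ds$. Compactness of the equilibrium set is not sufficient, by Set A, and uniqueness of the response of each column is not necessary, by Set C.

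The results also bear on computation. The set $\mathscr B$ in \eqref{eq:lower} contains spatial oscillations of arbitrarily small scale. When the criterion fails, no finite-dimensional discretization approximates all solutions from $\mathscr B$ with an error below $\sqrt{\Var z}$, at any time. Theorem~\ref{th:non}(I) can detect this from the eigenvalues of a $10\times10$ matrix.

The criterion of Theorem~\ref{th:main} is dynamical. We have reduced it to explicit conditions in the regimes of Sections~\ref{sec:non}--\ref{sec:threshold}, but not to a closed formula over the whole parameter range. We also leave open whether the attractor is finite dimensional whenever it exists.

\end{document}
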